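\documentclass[11pt]{article}
\usepackage{amssymb,amsfonts,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}

\begin{document}
\title{A short proof of the local spectral condition for perfect matchings in 3-graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fix $\gamma>0$, and let $H$ be a $3$-uniform hypergraph whose order $n$ is a large
multiple of $3$. In 2026, Lin, Lu, Yuan and Zhao proved that $H$ has a perfect matching
whenever the link graph of every vertex has spectral radius greater than
$(2/3+\gamma)n$. In this paper, we give a short, self-contained proof of their theorem.
The matching is chosen greedily, one edge at a time, and the spectral hypothesis is
handled by one test vector and the Rayleigh principle. The proof needs no nibble,
fractional matchings, concentration inequalities or Nordhaus--Gaddum type bounds.
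\end{abstract}

\section{Introduction}
A {\it $3$-graph} $H$ is a finite set $V(H)$ of vertices together with a family $E(H)$ of
$3$-element subsets of $V(H)$, its edges. We abbreviate $\{a,b,c\}$ to $abc$, and $H[U]$
denotes the $3$-graph induced on a set $U\subseteq V(H)$. A {\it matching} is a family of
disjoint edges, and it is {\it perfect} if it covers $V(H)$. The {\it link graph} $N_H(v)$
of a vertex $v$ has as its edges the pairs $ab$ with $vab\in E(H)$. We regard it as a graph
on all of $V(H)$, in which $v$ is isolated. For a graph $G$, the {\it spectral radius}
$\rho(G)$ is the largest eigenvalue of the adjacency matrix $A(G)$. Isolated vertices do not
affect it.

How large must the link graphs be to force a perfect matching, when the order $n$ of $H$ is
a large multiple of $3$? If size is measured by the number of edges, then H\`an, Person and
Schacht \cite{HPS} showed that the threshold is $(5/9+o(1))\binom n2$. Its exact value was
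found by Khan \cite{Kh} and by K\"uhn, Osthus and Treglown \cite{KOT}. Lin, Lu, Yuan and Zhao
\cite{LLYZ} measured size by the spectral radius and obtained the following result.

\begin{thm}[\cite{LLYZ}]\label{main}
For every $\gamma>0$ there is $n_0$ with the following property. If $H$ is a $3$-graph on
$n\ge n_0$ vertices, $n\equiv0\pmod 3$, and
\[
\rho(N_H(v))>(2/3+\gamma)n\qquad\text{for all } v\in V(H),
\]
then $H$ has a perfect matching.
\end{thm}

The constant $2/3$ cannot be lowered. As noted in \cite{LLYZ}, the triples having at least
two vertices in a fixed set of size $2n/3-1$ contain no perfect matching, although all link
graphs have spectral radius at least $2n/3-2$.

The proof in \cite{LLYZ} has two parts. Its absorbing lemma depends on the spectral
inequalities of Stanley \cite{St} and Terpai \cite{Te}. Its almost perfect matching comes
from the theorem of Feng, Yu and Zhang \cite{FYZ}, linear programming duality, a theorem of
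Aharoni, Holzman and Jiang \cite{AHJ}, a random sparsification, and the Frankl--R\"odl nibble
\cite{FR}. Later, Liu and O \cite{LO} showed that $2n/3-2$ is the exact threshold for large
$n$, and Liu \cite{Liu} found the exact threshold for tight Hamilton cycles. Both results
imply Theorem~\ref{main}. The first adds stability and extremal arguments to absorption and
the nibble, and the second uses a general embedding theorem for Hamilton cycles.

In this paper, we prove Theorem~\ref{main} from first principles; we do not address the
exact threshold. The only outside facts we use are the Rayleigh principle and the existence
of a nonnegative eigenvector for $\rho(G)$. The starting point is that an $m$-vertex graph
with spectral radius greater than $2m/3$ has an edge between any two sets whose sizes add up
to at least $4m/3$. We use this twice. First, it gives small sets each of which can absorb
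any single vertex. Second, it lets us remove one edge at a time while keeping the spectral
condition on the remaining vertices, until there is exactly one vertex left for each
absorbing set.

Several of the ideas have earlier sources. Absorption is due to R\"odl, Ruci\'nski and
Szemer\'edi \cite{RRS}, and vertices are exchanged through a common link edge in
\cite{HPS,LLYZ}. Lemma~\ref{cross} is a Hall-type relative of the bound in \cite{FYZ}.
Lemma~\ref{light} is the dual form of the existence of a perfect fractional matching. Its
proof looks at the link of a lightest vertex, as in \cite{AFH,LLYZ}, and sorts the vertices
by weight, as in \cite{KM}. Liu \cite{Liu} uses pairs of large codegree to build absorbers,
and restricts a Perron vector to pass the spectral condition to random subsets. A random
greedy process guided by a fractional matching is studied by Kwan, Safavi and Wang
\cite{KSW}. Our process is deterministic, and is steered by an exponential potential in the
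manner of Raghavan \cite{Ra} and Young \cite{Yo}.

\section{Preliminaries}
This section contains the four lemmas needed for Theorem~\ref{main}. The first concerns
graphs. The sets $X$ and $Y$ in it may overlap.

\begin{lemma}\label{cross}
Let $G$ be a graph on a set $U$ of $m$ vertices, and let $X,Y\subseteq U$ satisfy
$|X|+|Y|\ge 4m/3$. If $G$ has no edge $ab$ with $a\in X$ and $b\in Y$, then
$\rho(G)\le 2m/3$.
\end{lemma}

\begin{proof}
Put $I=X\cap Y$ and $J=X\cup Y$. Then $|I|+|J|\ge4m/3$, so $|I|\ge m/3$ and $|J|\ge 2m/3$.
No edge joins a vertex of $I$ to a vertex of $J$. Let $\mathbf y$ be the vector equal to $2$
on $I$, to $3$ on $J\setminus I$, and to $4$ on $U\setminus J$. Its entries add up to
$4m-|I|-|J|\le 8m/3$. Hence
\[
(A(G)\mathbf y)_a\le
\begin{cases}
4(m-|J|)\le 4m/3 & \text{if } a\in I,\\
8m/3-2|I|\le 2m & \text{if } a\in J\setminus I,\\
8m/3 & \text{if } a\in U\setminus J.
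\end{cases}
\]
That is, $A(G)\mathbf y\le\frac{2m}{3}\mathbf y$ in every coordinate. Taking the inner
product with a nonnegative eigenvector for $\rho(G)$ gives $\rho(G)\le 2m/3$.
\end{proof}

From now on, $H$ satisfies the hypotheses of Theorem~\ref{main}, $V=V(H)$, and $n$ is large
in terms of $\gamma$. We may assume $\gamma<1/3$, and we put $\delta=2\gamma/9$. For
$u,v\in V$, let $N_H(u,v)=\{a: uva\in E(H)\}$. The pair $uv$ is {\it heavy} if
$|N_H(u,v)|\ge 2n/3$.

We next define a quantity that certifies the spectral condition on subsets of $V$. For each
$v\in V$, let $A_v=A(N_H(v))$, and fix a nonnegative eigenvector $\mathbf x=\mathbf x^v$ of
$A_v$ for $\rho(N_H(v))$ whose largest entry is $1$. For $a,b\in V$ and nonempty
$U\subseteq V$, set
\[
K_v(a,b)=A_v(a,b)\,x_ax_b-\tfrac23x_a^2,
\qquad
\mu_v(U)=\frac1{|U|^2}\sum_{a,b\in U}K_v(a,b).
\]
All such sums run over ordered pairs, including those with $a=b$. Note that
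$|K_v(a,b)|\le1$ and
\begin{equation}\label{mu}
|U|^2\mu_v(U)=\sum_{a,b\in U}A_v(a,b)\,x_ax_b-\frac{2|U|}{3}\sum_{a\in U}x_a^2 .
\end{equation}

\begin{lemma}\label{link}
The following hold for every $v\in V$.
\begin{itemize}
\item[$(i)$] $\mu_v(V)\ge2\delta$.
\item[$(ii)$] At least $6\delta n$ heavy pairs contain $v$.
\item[$(iii)$] If $\emptyset\ne U\subseteq V$ and $X,Y\subseteq U$ satisfy
$|X|+|Y|\ge4|U|/3$, then at least $|U|^2\mu_v(U)/2$ pairs $(a,b)\in X\times Y$ have
$vab\in E(H)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Write $\rho=\rho(N_H(v))$. The eigenvalue equation at an entry equal to $1$ gives
$\rho\le\sum_b x_b\le\sqrt n\,\|\mathbf x\|$, so $\|\mathbf x\|^2\ge 4n/9$. By \eqref{mu},
\[
n^2\mu_v(V)=(\rho-2n/3)\|\mathbf x\|^2\ge 4\gamma n^2/9=2\delta n^2 .
\]

(ii) By (i), \eqref{mu} and the inequality $x_ax_b\le(x_a^2+x_b^2)/2$,
\[
2\delta n^2\le\sum_{a\in V}\bigl(|N_H(v,a)|-2n/3\bigr)x_a^2 .
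\]
The term of $a$ is at most $n/3$ if $va$ is heavy, and at most $0$ otherwise.

(iii) Suppose there are $t$ such pairs. Deleting the corresponding edges from the subgraph of
$N_H(v)$ induced on $U$ lowers the first sum in \eqref{mu} by at most $2t$. The remaining
graph has spectral radius at most $2|U|/3$ by Lemma~\ref{cross}. The Rayleigh principle now
gives $|U|^2\mu_v(U)-2t\le0$.
\end{proof}

The next lemma will supply each edge of the greedy matching. For a function $w$ on a set of
vertices, we write $w(S)=\sum_{a\in S}w(a)$.

\begin{lemma}\label{light}
Let $U\subseteq V$ have size $3k>0$, and suppose that $\mu_v(U)>0$ for all $v\in U$. If
$w:U\to\mathbb R$ satisfies $w(U)=0$, then $H[U]$ has an edge $e$ with $w(e)\le0$.
\end{lemma}

\begin{proof}
List $U$ as $u_1,\dots,u_{3k}$ with $w(u_1)\le\dots\le w(u_{3k})$. The triples
$\{u_j,u_{k+j},u_{3k+1-j}\}$ with $1\le j\le k$ partition $U$, so one of them has weight at
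most $0$. For this $j$, let $X=\{u_1,\dots,u_{k+j}\}$ and $Y=\{u_1,\dots,u_{3k+1-j}\}$. Since
$|X|+|Y|>4k$, Lemma~\ref{link}(iii) gives an edge $e=u_1ab$ with $a\in X$ and $b\in Y$. Then
\[
w(e)\le w(u_j)+w(u_{k+j})+w(u_{3k+1-j})\le0. \qedhere
\]
\end{proof}

Call a set $Q\subseteq V$ an {\it absorber} if $|Q|\equiv2\pmod3$ and $H[Q\cup\{v\}]$ has a
perfect matching for every $v\in V\setminus Q$. Our absorbers consist of one heavy pair and a
few edges.

\begin{lemma}\label{absorb}
For every $Z\subseteq V$ with $|Z|\le\delta^2n$, there is an absorber
$Q\subseteq V\setminus Z$ with $|Q|\le\ln^2n$.
\end{lemma}

\begin{proof}
By Lemma~\ref{link}(ii), there is a heavy pair $pq$ disjoint from $Z$. Say that an ordered
triple $(a,b,c)$ {\it serves} a vertex $v$ if
\[
abc,\quad vab,\quad pqc\ \in E(H).
\]
Every $v\in V$ is served by at least $6\delta^2n^3$ triples. Indeed, there are at least
$6\delta n$ vertices $a$ for which $va$ is heavy. For each of them, parts (i) and (iii) of
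Lemma~\ref{link}, applied to the link of $a$ with $U=V$, $X=N_H(v,a)$ and $Y=N_H(p,q)$, give
at least $\delta n^2$ choices of $(b,c)$.

Now let $W\subseteq V$ satisfy $|W|\le\frac53\delta^2n$. At most $3|W|n^2\le5\delta^2n^3$
ordered triples meet $W$, so every vertex is served by at least $\delta^2n^3$ triples that
avoid $W$. By averaging, for any nonempty $B\subseteq V$ some triple avoiding $W$ serves at
least $\delta^2|B|$ vertices of $B$.

Choose triples in this way one after another. Each time, let $B$ be the set of vertices not
yet served, and let $W$ consist of $Z$, $p$, $q$ and the vertices of the earlier triples.
After $t$ steps we have $|B|\le n(1-\delta^2)^t\le n\exp(-\delta^2t)$. So $B$ is empty after
at most $\delta^{-2}\ln n+1$ steps, and during these steps
$|W|\le\delta^2n+\ln^2n\le\frac53\delta^2n$, as required.

The chosen triples form a matching $M$. Let $Q$ consist of $p$, $q$ and the vertices of $M$.
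Then $|Q|\equiv2\pmod 3$ and $|Q|\le\ln^2n$. Any $v\notin Q$ is served by some chosen triple
$(a,b,c)$, and replacing $abc$ by $vab$ and $pqc$ turns $M$ into a perfect matching of
$H[Q\cup\{v\}]$.
\end{proof}

\section{Proof of Theorem 1.1}

\begin{proof}[Proof of Theorem~\ref{main}]
Put $\ell=3\lceil\sqrt n\,\rceil$ and $\lambda=n^{1/4}$. Since $\ell\ln^2n\le\delta^2n$, we
can apply Lemma~\ref{absorb} repeatedly to obtain disjoint absorbers $Q_1,\dots,Q_\ell$ whose
union $Z$ has at most $\delta^2n\le\delta n/2$ vertices. Let $U_0=V\setminus Z$. Then
$|U_0|>\ell$ and $|U_0|\equiv n-2\ell\equiv0\pmod3$. It suffices to find a matching in
$H[U_0]$ that misses exactly $\ell$ vertices of $U_0$, since we can then give one of these
vertices to each absorber.

For nonempty $U\subseteq V$, define
\[
\Phi(U)=\sum_{v\in V}\exp\bigl(-\lambda\mu_v(U)\bigr).
\]
At most $2|Z|n\le\delta n^2$ ordered pairs meet $Z$. Thus Lemma~\ref{link}(i) gives
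$\sum_{a,b\in U_0}K_v(a,b)\ge\delta n^2$, and so $\mu_v(U_0)\ge\delta$, for all $v$.
Therefore
\begin{equation}\label{start}
\Phi(U_0)\le n\exp(-\delta\lambda).
\end{equation}

\medskip
\textbf{Claim.~}Let $U\subseteq V$ have size $m>\ell$ with $m\equiv0\pmod3$. If $\Phi(U)<1$,
then $H[U]$ has an edge $e$ such that
\[
\Phi(U\setminus e)\le\bigl(1+180\lambda^2/m^2\bigr)\Phi(U).
\]

For $v\in V$ and $a,b\in U$, put
\[
L_v(a,b)=K_v(a,b)-\mu_v(U),\qquad
r_v(a)=\sum_{b\in U}\bigl(L_v(a,b)+L_v(b,a)\bigr).
\]
The numbers $L_v(a,b)$ lie in $[-2,2]$ and add up to $0$. Hence $|r_v(a)|\le4m$ and
$r_v(U)=0$. Let $p_v=\exp(-\lambda\mu_v(U))$. As $\sum_vp_v=\Phi(U)<1$, we have $\mu_v(U)>0$
for all $v$. So Lemma~\ref{light}, with $w=\sum_vp_vr_v$, gives an edge $e$ of $H[U]$ such
that
\begin{equation}\label{choice}
\sum_{v\in V}p_v\,r_v(e)\le0 .
\end{equation}
By inclusion--exclusion, for every $v\in V$,
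\begin{align*}
(m-3)^2\bigl(\mu_v(U\setminus e)-\mu_v(U)\bigr)
&=\sum_{a,b\in U\setminus e}L_v(a,b)\\
&=-r_v(e)+\sum_{a,b\in e}L_v(a,b)\ \ge\ -r_v(e)-18 .
\end{align*}
Thus $\Phi(U\setminus e)\le\sum_vp_v\exp(t_v)$, where $t_v=\lambda(r_v(e)+18)/(m-3)^2$. Since
$|r_v(e)|\le12m$ and $m>3\sqrt n$, we have $|t_v|\le13\lambda/m\le1$. Using
$\exp(t)\le1+t+t^2$ for $|t|\le1$ and then \eqref{choice}, we obtain
\[
\Phi(U\setminus e)\le\sum_{v\in V}p_v(1+t_v+t_v^2)
\le\Bigl(1+\frac{18\lambda}{(m-3)^2}+\frac{169\lambda^2}{m^2}\Bigr)\Phi(U).
\]
As $m$ and $\lambda$ are large, this proves the Claim.

\medskip
Starting from $U_0$, remove edges given by the Claim one at a time, as long as more than
$\ell$ vertices remain. The sets to which the Claim is applied have distinct sizes, all
greater than $\ell$. So by \eqref{start}, every set $U$ that we reach satisfies
\[
\Phi(U)\le\Phi(U_0)\exp\Bigl(180\lambda^2\sum_{m>\ell}\frac1{m^2}\Bigr)
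\le n\exp\Bigl(-\delta\lambda+\frac{180\lambda^2}{\ell}\Bigr)
\le n\exp\bigl(60-\delta n^{1/4}\bigr)<1 .
\]
Hence the Claim applies at every step. Since $|U_0|$ and $\ell$ are multiples of $3$, the
process ends with exactly $\ell$ vertices $v_1,\dots,v_\ell$. The removed edges, together
with a perfect matching of $H[Q_i\cup\{v_i\}]$ for each $1\le i\le\ell$, form a perfect
matching of $H$.
\end{proof}

\end{document}
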